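\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\title{Sums of Hermitian Squares in the Group Algebras of\\
$F_2\times\mathbb Z$ and of Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Ser}{\widehat{\mathcal P}}
\newcommand{\Free}{\C\langle\!\langle x,y\rangle\!\rangle}
\newcommand{\W}{\mathcal W}
\newcommand{\SP}[1]{\left\langle #1\right\rangle}
\newcommand{\propS}{\textup{(S)}}
\newcommand{\propSS}{\textup{(S$_\infty$)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}

\numberwithin{equation}{section}

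\begin{document}

\maketitle

\begin{abstract}
Savchuk and Schm\"udgen asked for which discrete groups $G$ every element of
$\C[G]$ that is positive in all unitary representations is a sum of hermitian
squares. This holds for free groups and for $\Z^2$, and it fails for $\Z^3$
and for $F_2\times F_2$. We first decide the remaining case among products of
free groups, $F_2\times\Z$. Its group algebra contains an explicit positive
element with integer coefficients which is not a sum of squares, even if one
allows odd powers and finitely many arbitrary denominators. We then answer
the question for all Artin groups: positive elements are always sums of
squares exactly when the group is a free product of copies of $\Z$ and
$\Z^2$. As an application of the method we give a Bell inequality, with only
two binary measurements on one side and with its maximum attained on two
qubits, for which no level of the Navascu\'es--Pironio--Ac\'\i n hierarchy is
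exact.
\end{abstract}

\newpage

\tableofcontents

\section{Introduction}
\label{IntroSec}

A hermitian element $a$ of the group algebra $\C[G]$ is called positive if it
acts as a positive operator in every unitary representation of $G$. Sums of
hermitian squares $\sum_i b_i^*b_i$ are positive. Conversely, if $a$ is
positive then $a+\varepsilon$ is a sum of squares for every $\varepsilon>0$,
see e.g.~\cite{Schm09,Oza16}. This fact underlies the use of semidefinite
programming for Kazhdan's property (T) \cite{Oza16} and for Bell inequalities
\cite{NPA08,DLTW08}. A sharp inequality, however, has such a certificate only
if one can take $\varepsilon=0$.

Savchuk and Schm\"udgen \cite[Problem~5]{SaSch12} asked for which groups this
is always possible. For $\Z$ it is, by the Fej\'er--Riesz theorem. Scheiderer
showed that it is possible for $\Z^2$ \cite{Sche06} but not for $\Z^3$
\cite{Sche00}. It is also possible for free and virtually free groups
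\cite{McC01,BaTi07,NeTh13}, in parallel with Helton's theorem for free
algebras \cite{Hel02}. Netzer and Thom \cite[Sect.~6]{NeTh13} pointed out that
the only known obstruction was a subgroup $\Z^3$. A second one,
$F_2\times F_2$, follows from the theorem of Mehta, Slofstra and Zhao
\cite{MSZ23} that positivity is undecidable for products of free groups. The
property passes to subgroups, so among direct products of free groups these
results leave only the groups $F_k\times\Z$ with $k\ge2$. Factorization
theorems for \emph{strictly} positive elements on products of this kind were
obtained recently in \cite{KLM25}, see also \cite{JKLM26}.

Our first result decides this case. Let $u,v$ be free generators of $F_2$,
let $z$ generate $\Z$, and put
\begin{equation}
\label{TheElement}
\begin{gathered}
    p=2-u-u^{-1},\qquad q=2-v-v^{-1},\qquad w=z+z^{-1},\\
    a=(p+q)^2+2w(p-q)+w^2 .
\end{gathered}
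\end{equation}
We show that $a$ is positive and is not a sum of squares. The failure is more
severe than for $\Z^3$, where Artin's solution of Hilbert's 17th problem
provides a denominator. Here $\sum_j c_j^*a^nc_j$ is not a sum of squares for
any odd $n$ and any $c_j\in\C[F_2\times\Z]$ which are not all zero. Thus the
analogue of Artin's theorem, as discussed in \cite{Schm09}, fails with one and
with finitely many denominators. As in Scheiderer's treatment of $\Z^3$, we
expand in formal power series and look at the initial form. The new ingredient
is a weighted form in two free variables and one central variable which plays
the role of Motzkin's form.

Our second result answers the question of Savchuk and Schm\"udgen for all
Artin groups, in particular for right-angled Artin groups and braid groups,
and for direct products of two infinite hyperbolic groups. In these classes
the subgroups $\Z^3$ and $F_2\times\Z$ are the only obstructions. The positive
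direction combines a decomposition of positive elements over a free product
with Dritschel's matrix version \cite{Dri25} of the theorem on $\Z^2$. We do
not answer the question for arbitrary groups. In particular we say nothing
about the surface groups of \cite[Conj.~6.3]{NeTh13}, which contain neither
subgroup.

Lastly, we find the same initial form inside a Bell inequality. The hierarchy
of Navascu\'es, Pironio and Ac\'\i n \cite{NPA08} gives a decreasing sequence
of upper bounds for the quantum value of a Bell expression. It was shown in
\cite{FKMPRSZ25}, by a reduction from the halting problem, that this sequence
need not reach its limit. We give a small explicit example, obtained by adding
one measurement with four outcomes to the inequality of Clauser, Horne,
Shimony and Holt \cite{CHSH69}.

Section~\ref{PrelimSec} fixes the notation and states the results we quote.
Section~\ref{InitialSec} treats the initial form and the element
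(\ref{TheElement}). Free products and Artin groups are the subject of
Section~\ref{ArtinSec}, and the Bell inequality is discussed in
Section~\ref{BellSec}.

\section{Preliminaries}
\label{PrelimSec}

All $^*$-algebras are complex and unital, and inner products are linear in the
second argument. If $\mathcal A$ is a $^*$-algebra, we call
$a\in M_n(\mathcal A)$ a \emph{sum of squares} if $a=b^*b$ for a rectangular
matrix $b$ over $\mathcal A$ with $n$ columns. For $n=1$ this means
$a=\sum_ib_i^*b_i$.

Let $G$ be a discrete group with unit $e$. The involution of $\C[G]$ is given
by $g^*=g^{-1}$, and $\delta(a)$ denotes the coefficient of $e$ in $a$. Note
that $\delta(b^*b)>0$ for $b\ne0$. A hermitian $a\in M_n(\C[G])$ is
\emph{positive} if $\pi(a)\ge0$ for every unitary representation $\pi$ of $G$,
that is, if it is positive in $M_n(C^*(G))$ for the full group $C^*$-algebra.
It suffices to test irreducible representations.

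\begin{definition}
The group $G$ has property \propS{} if every positive element of $\C[G]$ is a
sum of squares. It has property \propSS{} if the same is true in $M_n(\C[G])$
for all $n$.
\end{definition}

The following permanence properties are standard, compare
\cite{SaSch12,NeTh13}.

\begin{lemma}
\label{SubgroupLem}
Let $H$ be a subgroup of $G$. If $G$ has \propS{} or \propSS{}, then so has
$H$. If $H$ has finite index and has \propSS{}, then $G$ has \propSS{}.
\end{lemma}
\begin{proof}
Let $E:\C[G]\to\C[H]$ delete the terms outside $H$, and let $(r_i)$ be
representatives of the cosets $r_iH$. A matrix $b$ over $\C[G]$ is a finite sum
$b=\sum_ir_ib_i$ with matrices $b_i$ over $\C[H]$, and
$E(b^*b)=\sum_ib_i^*b_i$. A positive matrix $a$ over $\C[H]$ is positive over
$\C[G]$, by restriction of representations. If $a=b^*b$ over $\C[G]$, then
$a=E(a)$ is a sum of squares over $\C[H]$.

If the index is $k<\infty$, then $\Lambda(g)_{ij}=E(r_i^{-1}gr_j)$ defines a
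unital $^*$-homomorphism $\Lambda:\C[G]\to M_k(\C[H])$, the one which
implements induction of representations. So $\Lambda(a)$ is positive whenever
$a$ is. Since $ka=\sum_{i,j}r_i\Lambda(a)_{ij}r_j^{-1}$, the element $a$ is a
sum of squares whenever $\Lambda(a)$ is.
\end{proof}

For $G=\Z^d$, positivity means pointwise positivity of a Laurent polynomial on
the torus. We shall use two known results. The first is due to Scheiderer
\cite{Sche00}. The second is due to Scheiderer \cite{Sche06} for $n=1$ and to
Dritschel \cite{Dri25} in general. We need no bound on the degree or on the
number of squares.

\begin{theorem}
\label{KnownTheo}
\begin{enumerate}
\item The group $\Z^3$ does not have \propS{}.
\item The group $\Z^2$ has \propSS{}. That is, an $n\times n$ matrix of Laurent
polynomials in two variables which is positive semidefinite on the torus is a
sum of squares.
\end{enumerate}
\end{theorem}

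We also need the Magnus embedding, in the form proved by Fox \cite{Fox53}: the
ring homomorphism from $\Z[F_2]$ to the ring of formal power series in two
non-commuting variables $\xi,\eta$ given by $u\mapsto1+\xi$, $v\mapsto1+\eta$
is injective. The images of the group elements have integer coefficients, so
they are also linearly independent over $\C$.

\section{Initial Forms and the Group $F_2\times\Z$}
\label{InitialSec}

In this section we describe an obstruction to being a sum of squares in an
algebra of formal power series, and then apply it to (\ref{TheElement}).

Let $\Pol=\C[t]\langle x,y\rangle$ be the $^*$-algebra of polynomials in
hermitian variables $x,y,t$, where $x$ and $y$ are free and $t$ is central. We
give $x$ and $y$ weight $1$ and $t$ weight $2$. Let $\Ser$ be the
corresponding algebra of formal power series. It contains $\C[[t]]$ and
$\Free$. Throughout we write
\begin{equation}
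    s=x^2+y^2 .
\end{equation}
Let $\W_k$ be the span of the words of length $k$ in $x$ and $y$, with
$\W_k=0$ for $k<0$. Multiplication identifies $\W_k\otimes\W_l$ with
$\W_{k+l}$ for $k,l\ge0$. This is the reason why a homogeneous free polynomial
has a unique Gram matrix. We use this familiar fact in the following form.

\begin{lemma}
\label{GramLem}
\begin{enumerate}
\item Let $\mathcal U\subseteq\W_k$ be a subspace and let
$b_1,\dots,b_r\in\W_k$. If $\sum_ib_i^*b_i$ lies in the span of
$\{f^*f\;|\;f\in\mathcal U\}$, then all $b_i$ lie in $\mathcal U$.
\item If $b_1,\dots,b_r\in\Pol$ are homogeneous of the same weight and not all
zero, then $\sum_ib_i^*b_i\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell$ be a linear functional on $\W_k$ which vanishes on $\mathcal U$.
There is a linear functional on $\W_{2k}=\W_k\otimes\W_k$ which sends $f^*g$ to
$\overline{\ell(f)}\,\ell(g)$. Applying it gives $\sum_i|\ell(b_i)|^2=0$, which
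proves the first part. For the second, divide the $b_i$ by the largest power of
$t$ dividing all of them, set $t=0$, and use the first part with
$\mathcal U=0$.
\end{proof}

We now consider the forms of weight $4$
\begin{equation}
\label{TheForm}
    h=\alpha s^2+t(\lambda x^2+\mu y^2)+\gamma t^2,
    \qquad \alpha,\gamma,\lambda,\mu\in\mathbb R,\quad \lambda\ne\mu .
\end{equation}
In a sum of squares equal to $h$, the terms without $t$ allow $x$ and $y$ to
enter only through $s$, while the terms linear in $t$ distinguish $x^2$ from
$y^2$. The next proposition shows that neither denominators nor odd powers
remove this conflict.

\begin{proposition}
\label{InitialProp}
Let $f\in\Ser$ be the sum of a form (\ref{TheForm}) and terms of weight greater
than $4$. Let $n\ge1$ be odd, and assume $\alpha\ne0$ if $n>1$. If
$c_1,\dots,c_l\in\Ser$ are not all zero, then $\sum_jc_j^*f^nc_j$ is not a sum
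of squares in $\Ser$.
\end{proposition}
\begin{proof}
Suppose $\sum_jc_j^*f^nc_j=\sum_ib_i^*b_i$, and let $d$ be the lowest weight
occurring in the $c_j$. The left hand side has no terms of weight less than
$2d+4n$. By the second part of Lemma~\ref{GramLem}, the $b_i$ have no terms of
weight less than $d+2n$. Taking the component of weight $2d+4n$ and changing
notation, we obtain an identity
\begin{equation}
\label{HomogeneousEq}
    \sum_jc_j^*h^nc_j=\sum_ib_i^*b_i
\end{equation}
in $\Pol$, where the $c_j$ are homogeneous of weight $d$ and not all zero, and
the $b_i$ are homogeneous of weight $d+2n$.

Choose such an identity with $d$ minimal. If $t$ divided all $c_j$, then
setting $t=0$ and using Lemma~\ref{GramLem} would show that $t$ divides all
$b_i$. We could then cancel $t^2$ and lower $d$. Hence we have
\[
    c_j\equiv c_j'+tc_j'',\qquad b_i\equiv b_i'+tb_i''\pmod{t^2},
\]
where the $c_j'\in\W_d$ are not all zero, $c_j''\in\W_{d-2}$,
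$b_i'\in\W_{m+2}$ and $b_i''\in\W_m$, with $m=d+2n-2$.

The coefficient of $t^0$ in (\ref{HomogeneousEq}) reads
\[
    \alpha^n\sum_j(s^nc_j')^*(s^nc_j')=\sum_i{b_i'}^*b_i' .
\]
By Lemma~\ref{GramLem} we get $b_i'\in s^n\W_d\subseteq s\W_m$. With
$h_1=\lambda x^2+\mu y^2$, the coefficient of $t^1$ reads
\begin{equation}
\label{FirstOrderEq}
\begin{split}
    \alpha^{n-1}\sum_j\sum_{k=0}^{n-1}
        {c_j'}^*s^{2k}h_1s^{2(n-1-k)}c_j'
    &+\alpha^n\sum_j\big({c_j''}^*s^{2n}c_j'+{c_j'}^*s^{2n}c_j''\big)\\
    &=\sum_i\big({b_i''}^*b_i'+{b_i'}^*b_i''\big),
\end{split}
\end{equation}
where $\alpha^0=1$. This is an identity in
$\W_{2m+2}=\W_m\otimes\W_2\otimes\W_m$.

Let $\chi$ be the linear functional on $\W_2$ with $\chi(x^2)=1$,
$\chi(y^2)=-1$ and $\chi(xy)=\chi(yx)=0$. We apply the map
\[
    \mathrm{id}\otimes\chi\otimes\mathrm{id}:\W_{2m+2}\longrightarrow\W_{2m}
\]
to (\ref{FirstOrderEq}). Since $\chi(s)=0$, it annihilates $\W_m\,s\,\W_m$. It
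therefore annihilates the right hand side, because $b_i'\in s\W_m$. It also
annihilates the second sum on the left, because
\[
    {c_j''}^*s^{2n}c_j'=(s^nc_j'')^*\,s\,(s^{n-1}c_j')
\]
and both outer factors lie in $\W_m$. In the first sum,
$s^{2k}h_1s^{2(n-1-k)}$ is a product of $2n-1$ factors from $\W_2$, and $\chi$
acts on the middle one. This factor is $s$ unless $2k+1=n$. As $n$ is odd,
exactly one value of $k$ contributes, and we are left with
\[
    \alpha^{n-1}(\lambda-\mu)\sum_j(s^{n-1}c_j')^*(s^{n-1}c_j')=0 .
\]
The scalar factor is non-zero, so Lemma~\ref{GramLem} gives $s^{n-1}c_j'=0$
for all $j$. The free algebra has no zero divisors, so all $c_j'$ vanish. This
is a contradiction.
\end{proof}

To pass from the group algebra to $\Ser$, we expand around the character
$u,v\mapsto1$, $z\mapsto\mathrm i$.

\begin{lemma}
\label{ExpansionLem}
The assignment
\[
    \varphi(u)=\exp(\mathrm ix),\qquad
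    \varphi(v)=\exp(\mathrm iy),\qquad
    \varphi(z)=\mathrm i\exp(-\mathrm it/2)
\]
defines an injective $^*$-homomorphism $\varphi:\C[F_2\times\Z]\to\Ser$.
\end{lemma}
\begin{proof}
The three series are unitary and the last is central, so $\varphi$ is a
$^*$-homomorphism. On $\C[F_2]$ it is the Magnus embedding followed by the
invertible substitution $\xi=\exp(\mathrm ix)-1$, $\eta=\exp(\mathrm iy)-1$,
and hence it is injective there. It is injective on $\C[\Z]$ because the series
$\exp(-\mathrm ikt/2)$, $k\in\Z$, are linearly independent. The claim follows
since multiplication embeds the algebraic tensor product
$\Free\otimes\C[[t]]$ in $\Ser$.
\end{proof}

\begin{theorem}
\label{MainTheo}
The element $a\in\Z[F_2\times\Z]$ of (\ref{TheElement}) is positive. If
$n\ge1$ is odd and $c_1,\dots,c_l\in\C[F_2\times\Z]$ are not all zero, then
$\sum_jc_j^*a^nc_j$ is not a sum of squares in $\C[F_2\times\Z]$. In
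particular, $F_2\times\Z$ does not have \propS{}.
\end{theorem}
\begin{proof}
The elements $p=(1-u)^*(1-u)$ and $q=(1-v)^*(1-v)$ are positive. Since $w$ is
central, we have
\begin{equation}
\label{TwoCertificates}
    a=(p+q-w)^2+4wp=(p+q+w)^2-4wq .
\end{equation}
In an irreducible unitary representation $w$ acts as a real number. The first
expression is positive if this number is non-negative, and the second is
positive otherwise. So $a$ is positive.

On the other hand, $\varphi(p)=2-2\cos x$, $\varphi(q)=2-2\cos y$ and
$\varphi(w)=2\sin(t/2)$. Hence
\[
    \varphi(a)=s^2+2t(x^2-y^2)+t^2+\text{terms of weight greater than $4$}.
\]
By Lemma~\ref{ExpansionLem} the $\varphi(c_j)$ are not all zero, and $\varphi$
maps sums of squares to sums of squares. Now apply
Proposition~\ref{InitialProp}.
\end{proof}

\begin{remark}
The identities (\ref{TwoCertificates}) also show that
$(x^2+y^2)^2+2t(x^2-y^2)+t^2$ is a sum of two squares in the free algebra for
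each real value of $t$. By Proposition~\ref{InitialProp} it is not a sum of
squares in $\C(t)\langle x,y\rangle$. So the certificates in Helton's theorem
\cite{Hel02} cannot in general be chosen to depend rationally on a single real
parameter.
\end{remark}

Since $F_2$ has trivial center, an element of infinite order which commutes
with a subgroup $F_2$ generates together with it a copy of $F_2\times\Z$. With
Lemma~\ref{SubgroupLem} we obtain the following necessary condition.

\begin{corollary}
\label{CentralizerCor}
If $G$ has \propS{}, then the centralizer of an element of infinite order in
$G$ contains no non-abelian free subgroup.
\end{corollary}

\section{Free Products and Artin Groups}
\label{ArtinSec}

We now turn to positive results and show that \propSS{} is preserved by free
products. The idea of gluing representations along a finite-dimensional
subspace is the one used for free groups in \cite{McC01,BaTi07,NeTh13}. The
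point here is that no degree bounds are required in the factors.

Let $G=G_1*G_2$ and let $a\in M_n(\C[G])$ be hermitian. Choose a finite set
$T\subseteq G$ which contains $e$ and the support of $a$, and which is closed
under deleting the leftmost syllable of a reduced word. Let $\mathcal H$ be the
real vector space of hermitian complex matrices indexed by
$T\times\{1,\dots,n\}$, and let $\mathbf v$ be the block column
$(g\,1_n)_{g\in T}$. Then
\begin{equation}
\label{GramOfA}
    a=\mathbf v^*A\mathbf v\qquad\text{for some }A\in\mathcal H .
\end{equation}
Indeed, put the coefficients of $a$ in the block row indexed by $e$ and take
the hermitian part.

For $i=1,2$, let $T_i$ consist of those elements of $T$ whose reduced word does
not begin with a syllable from $G_i$. In particular $e\in T_i$. Every $g\in T$
is uniquely a product $g=kr$ with $k\in G_i$ and $r\in T_i$. Let
$\mathbf m_i$ be the block matrix over $\C[G_i]$, indexed by $T\times T_i$,
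whose block row $g=kr$ has the entry $k\,1_n$ in column $r$ and zeros
elsewhere. With $\mathbf v_i=(r\,1_n)_{r\in T_i}$ we have
$\mathbf v=\mathbf m_i\mathbf v_i$. Define
\[
    \Phi_i(B)=\mathbf m_i^*B\,\mathbf m_i\in M_{n|T_i|}(\C[G_i]),
    \qquad
    \mathcal C_i=\{B\in\mathcal H\;|\;\Phi_i(B)\text{ is positive}\}.
\]
Each $\mathcal C_i$ is a closed convex cone containing $\ker\Phi_i$.

\begin{lemma}
\label{ClosedSumLem}
The cone $\mathcal C_1+\mathcal C_2$ is closed in $\mathcal H$.
\end{lemma}
\begin{proof}
For a square matrix $b$ over $\C[G_i]$ put $\tau(b)=\sum_j\delta(b_{jj})$. If
$b$ is positive, the Cauchy--Schwarz inequality in the regular representation
bounds the modulus of every coefficient of $b_{jl}$ by
$\delta(b_{jj})^{1/2}\delta(b_{ll})^{1/2}\le\tau(b)$. From the definition of
$\mathbf m_i$ we also see that $\tau(\Phi_i(B))=\operatorname{Tr}B$.

Let $B_1^\nu+B_2^\nu$ converge to $B$, where $B_i^\nu\in\mathcal C_i$. The
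traces of $B_1^\nu$ and $B_2^\nu$ are non-negative and their sum is bounded.
Hence the sequences $\Phi_i(B_i^\nu)$ are bounded. Write
$B_i^\nu=D_i^\nu+N_i^\nu$ with $N_i^\nu\in\ker\Phi_i$ and $D_i^\nu$ in a fixed
complement of $\ker\Phi_i$. The $D_i^\nu$ lie in $\mathcal C_i$ and are
bounded, so along a subsequence they converge to some $D_i\in\mathcal C_i$.
Then $B-D_1-D_2$ lies in the closed subspace $\ker\Phi_1+\ker\Phi_2$, and so
$B\in\mathcal C_1+\mathcal C_2$.
\end{proof}

\begin{proposition}
\label{FreeProductProp}
If $a\in M_n(\C[G_1*G_2])$ is positive, then
\[
    a=\mathbf v_1^*a_1\mathbf v_1+\mathbf v_2^*a_2\mathbf v_2
\]
with positive matrices $a_i$ over $\C[G_i]$. In particular, if $G_1$ and $G_2$
have \propSS{}, then so has $G_1*G_2$.
\end{proposition}
\begin{proof}
It suffices to show that the matrix $A$ in (\ref{GramOfA}) is a sum $A_1+A_2$
with $A_i\in\mathcal C_i$, for then we can take $a_i=\Phi_i(A_i)$. Suppose it
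is not. By Lemma~\ref{ClosedSumLem} there is a linear functional $L$ on
$\mathcal H$ which is non-negative on $\mathcal C_1$ and $\mathcal C_2$ and
satisfies $L(A)<0$.

Fix $i$ and put $N=n|T_i|$. The functional $L$ vanishes on $\ker\Phi_i$, so it
induces a positive functional on the subspace $\Phi_i(\mathcal H)$ of the
hermitian part of $M_N(C^*(G_i))$. This subspace contains the unit, which is
the image of the diagonal projection onto the indices in $T_i$. By Krein's
extension theorem the functional extends to a positive functional on
$M_N(C^*(G_i))$. The GNS construction then gives a unitary representation
$\pi_i$ of $G_i$ on a Hilbert space $\mathfrak H_i$ and a vector
$\eta_i\in\mathfrak H_i^N$ such that
\begin{equation}
\label{SameGram}
    L(B)=\SP{\eta_i,\pi_i(\Phi_i(B))\eta_i}=\SP{\zeta_i,B\zeta_i}
    \qquad\text{for all }B\in\mathcal H,
\end{equation}
where $\zeta_i=\pi_i(\mathbf m_i)\eta_i$. The components
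$\zeta_i^{g,j}\in\mathfrak H_i$ of $\zeta_i$ satisfy
\begin{equation}
\label{Covariance}
    \zeta_i^{kr,j}=\pi_i(k)\,\zeta_i^{r,j}
    \qquad\text{for }k\in G_i,\ r\in T_i,\ kr\in T .
\end{equation}

By (\ref{SameGram}), the finite families $(\zeta_1^{g,j})$ and
$(\zeta_2^{g,j})$ have the same Gram matrix. Add to $\pi_1$ and $\pi_2$ a
trivial representation of the same sufficiently large infinite dimension. Then
there is a unitary $\mathfrak H_1\to\mathfrak H_2$ which carries the first
family to the second. We use it to identify the two spaces, and we drop the
index of $\zeta$. Now $\pi_1$ and $\pi_2$ define a unitary representation
$\pi$ of $G_1*G_2$. Induction on the number of syllables, using
(\ref{Covariance}), gives $\zeta^{g,j}=\pi(g)\zeta^{e,j}$ for all $g\in T$.
With $\psi=(\zeta^{e,j})_j$ we conclude that
$L(A)=\SP{\psi,\pi(a)\psi}\ge0$, a contradiction.
\end{proof}

Let $\Gamma$ be a finite simple graph whose edges are labelled by integers
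$m\ge2$. The \emph{Artin group} $A_\Gamma$ is generated by the vertices. Each
edge $\{\sigma,\sigma'\}$ with label $m$ gives a relation
$\sigma\sigma'\sigma\cdots=\sigma'\sigma\sigma'\cdots$ with $m$ letters on each
side, and there are no other relations. By a theorem of van der Lek
\cite{vdL83}, see also \cite{Par97}, the subgroup generated by a set of
vertices is the Artin group of the induced labelled subgraph.

\begin{theorem}
\label{ArtinTheo}
For an Artin group $A_\Gamma$ the following are equivalent:
\begin{enumerate}
\item $A_\Gamma$ has \propSS{}.
\item $A_\Gamma$ has \propS{}.
\item $A_\Gamma$ has no subgroup isomorphic to $\Z^3$ or to $F_2\times\Z$.
\item Every connected component of $\Gamma$ is a vertex or an edge labelled
$2$.
\item $A_\Gamma$ is a free product of copies of $\Z$ and $\Z^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2$ and $4\Rightarrow5$ are immediate. The
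implication $2\Rightarrow3$ follows from Lemma~\ref{SubgroupLem} and
Theorems~\ref{KnownTheo} and~\ref{MainTheo}. For $5\Rightarrow1$, note that
$\Z^2$ and its subgroup $\Z$ have \propSS{}, and that there are only finitely
many free factors. So Proposition~\ref{FreeProductProp} applies.

It remains to prove $3\Rightarrow4$. Suppose an edge $\{\sigma,\sigma'\}$ has
label $m\ge3$. Let $H$ be the subgroup generated by its vertices and put
$h=\sigma\sigma'$. If $m=2k+1$, put $g=h^k\sigma$ and $z=h^m$. Then
$H=\langle g,h\;|\;g^2=h^m\rangle$. If $m=2k$, put $g=\sigma$ and $z=h^k$.
Then $H=\langle g,h\;|\;gh^k=h^kg\rangle$. In both cases $z$ is central in
$H$. It has infinite order, as the homomorphism to $\Z$ sending each vertex to
$1$ shows. The quotient $H/\langle z\rangle$ is $\Z_2*\Z_m$ with $m\ge3$ or
$\Z*\Z_k$ with $k\ge2$, so it contains $F_2$. Lifts of two free generators,
together with $z$, generate $F_2\times\Z$.

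Under condition 3 all labels are therefore $2$. If a vertex had two
neighbours, the three vertices would generate $\Z^3$ or $F_2\times\Z$,
according to whether the neighbours are adjacent or not. This proves 4.
\end{proof}

For example, the braid group on three strands does not have \propS{}. The
second part of Theorem~\ref{KnownTheo} is essential only for the implication
$5\Rightarrow1$, and only when a factor $\Z^2$ is present.

An infinite hyperbolic group has an element of infinite order, and it is either
virtually $\Z$ or contains $F_2$ \cite{Gro87}. Thus Lemma~\ref{SubgroupLem},
Theorem~\ref{KnownTheo} and Corollary~\ref{CentralizerCor} also decide the
question for a second class of groups.

\begin{corollary}
\label{ProductCor}
The direct product of two infinite hyperbolic groups has \propS{} if and only
if both factors are virtually cyclic.
\end{corollary}

\section{An Example from Quantum Information Theory}
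\label{BellSec}

The measurements in a bipartite Bell experiment generate the group algebra of
a direct product of two virtually free groups. Corollary~\ref{ProductCor} tells
us when this algebra has positive elements which are not sums of squares. Bell
expressions, however, have degree at most one in each factor. In this section
we show that the obstruction already occurs among them.

Let $G=(\Z_2*\Z_2)\times(\Z_2*\Z_2*\Z_4)$. We write $A_0,A_1$ for the
generators of the first factor and $B_0,B_1$ for the generators of order two of
the second. Let $P_1,\dots,P_4$ be the minimal projections of $\C[\Z_4]$. So
the first party has two binary measurements, and the second has two binary
measurements and one with four outcomes. Put
\[
    Q_1=A_0,\qquad Q_2=-A_0,\qquad
    Q_3=\tfrac15(3A_0+4A_1),\qquad Q_4=\tfrac15(-3A_0+4A_1),
\]
and define
\begin{equation}
\label{BellDef}
    C=(A_0+A_1)B_0+(A_0-A_1)B_1,\qquad
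    K=\sum_{b=1}^4Q_bP_b,\qquad
    I=12\,C+K .
\end{equation}
Here $C$ is the expression of \cite{CHSH69}. The \emph{quantum value} of $I$ is
the supremum of $\SP{\psi,\pi(I)\psi}$ over all unitary representations $\pi$
of $G$ and all unit vectors $\psi$. We shall use the real matrices
\[
    Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
    X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
    B_0^\circ=\frac{Z+X}{\sqrt2},\quad
    B_1^\circ=\frac{Z-X}{\sqrt2}.
\]

\begin{lemma}
\label{ValueLem}
The quantum value of $I$ is $\omega=24\sqrt2+1$, and it is attained on
$\C^2\otimes\C^2$.
\end{lemma}
\begin{proof}
Let $A_0=Z$ and $A_1=X$ act on the first factor of $\C^2\otimes\C^2$. Let
$B_j=B_j^\circ$, $P_1=(1+Z)/2$, $P_2=(1-Z)/2$ and $P_3=P_4=0$ act on the second.
In the state $(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$ the expectations of $C$
and $K$ are $2\sqrt2$ and $1$. So the value $\omega$ is attained.

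For the upper bound, fix an irreducible representation and a unit vector
$\psi$, and write $\SP{\,\cdot\,}$ for expectations. The central element
$c=\frac12(A_0A_1+A_1A_0)$ acts as a number in $[-1,1]$. For real
$\lambda,\mu$ we have
$(\lambda A_0+\mu A_1)^2=\lambda^2+\mu^2+2\lambda\mu c$. Therefore
\begin{align*}
    (Q_{1,2}-|c|A_1)^2&=1+c^2\mp2c|c|,\\
    (Q_{3,4}-|c|A_1)^2&=1-\tfrac85|c|\pm\tfrac{24}{25}c+c^2\mp\tfrac65c|c| .
\end{align*}
All four numbers are at most $1+3c^2$. Hence
$Q_b\le1+|c|A_1+\frac32c^2$ for every $b$, and so
\begin{equation}
\label{KBound}
    \SP{K}\le1+|c|\SP{A_1}+\tfrac32c^2 .
\end{equation}

The operators $M=(A_0+A_1)/\sqrt2$ and $N=(A_0-A_1)/\sqrt2$ anticommute, and
$M^2=1+c$, $N^2=1-c$. With $R_0=M-B_0$ and $R_1=N-B_1$ we have the usual
certificate for Tsirelson's bound \cite{Tsi80},
\begin{equation}
\label{Tsirelson}
    R_0^2+R_1^2=\sqrt2\,(2\sqrt2-C).
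\end{equation}
Put $\varrho=(\|R_0\psi\|^2+\|R_1\psi\|^2)^{1/2}$. One of the vectors $M\psi$
and $N\psi$ has norm $\sqrt{1-|c|}$, while $\|B_j\psi\|=1$. Thus
\[
    \varrho\ge1-\sqrt{1-|c|}\ge|c|/2 .
\]
Moreover, $NB_0R_0=B_0NM-N$ and $B_0NM$ is anti-hermitian. Taking real parts of
expectations gives $|\SP{N}|\le\sqrt{1-c}\,\|R_0\psi\|$. In the same way
$|\SP{M}|\le\sqrt{1+c}\,\|R_1\psi\|$. Since $A_1=(M-N)/\sqrt2$, the
Cauchy--Schwarz inequality gives $|\SP{A_1}|\le\varrho$. Inserting these
estimates in (\ref{KBound}) and using (\ref{Tsirelson}), we find
\[
    \SP{K}\le1+8\varrho^2=1+8\sqrt2\,\big(2\sqrt2-\SP{C}\big)
    \le1+12\,\big(2\sqrt2-\SP{C}\big).
\]
This says that $\SP{I}\le\omega$.
\end{proof}

Next we deform the optimal strategy over the algebra $\Ser$. The variable $t$
changes the angle between $A_0$ and $A_1$, while $x$ and $y$ are non-commuting
amplitudes for the two outcomes which the optimal strategy does not use.

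\begin{proposition}
\label{BellNotSOSProp}
The positive element $\omega-I$ is not a sum of squares in $\C[G]$.
\end{proposition}
\begin{proof}
All square roots below are given by the binomial series. Put
$r_1=(1-4x^2-y^2)^{1/2}$ and $r_2=(1-x^2-4y^2)^{1/2}$, and consider the matrix
\[
    \Psi=\begin{pmatrix}r_1&0\\0&r_2\\2x&x\\y&2y\end{pmatrix}
\]
over $\Free$. It satisfies $\Psi^*\Psi=1+2sX$. Let $D=(1+2sX)^{1/2}$ and
$V=\Psi D^{-1}$. Then $V^*V=1$ and $\Psi=VD$, and the entries of $D$ are real
power series in $s$ alone. We define a $^*$-homomorphism
\[
    \varphi:\C[G]\longrightarrow
    M_2(\C[[t]])\otimes M_4(\Free)\subseteq M_8(\Ser)
\]
by
\begin{gather*}
    \varphi(A_0)=Z\otimes1,\qquad
    \varphi(A_1)=\big(tZ+\sqrt{1-t^2}\,X\big)\otimes1,\\
    \varphi(B_j)=1\otimes(VB_j^\circ V^*+1-VV^*),\qquad
    \varphi(P_b)=1\otimes E_{bb},
\end{gather*}
where the $E_{bb}$ are the diagonal matrix units. The images of $A_j$ and $B_j$
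are hermitian with square $1$, so this is well defined. Let
$\psi=\sum_{k=1}^2e_k\otimes\Psi e_k\in\Ser^8$. For $S\in M_2(\C[[t]])$ and
$T\in M_4(\Free)$ we have
\begin{equation}
\label{Expectation}
    \psi^*(S\otimes T)\psi=\sum_{k,l}S_{kl}\,(\Psi^*T\Psi)_{kl}.
\end{equation}
If $\omega-I$ were a sum of squares, then so would be
$f=\psi^*\varphi(\omega-I)\psi\in\Ser$. We compute the initial form of $f$
from the decomposition $\omega-I=12(2\sqrt2-C)+(1-K)$.

First let $g=\psi^*\varphi(2\sqrt2-C)\psi$. We have $\Psi^*\Psi=D^2$ and
\[
    \Psi^*(VB_j^\circ V^*+1-VV^*)\Psi=DB_j^\circ D .
\]
By (\ref{Expectation}), $g$ is a real power series in the commuting elements
$s$ and $t$. It converges when small real numbers are substituted for them. Its
value is then the expectation of $2\sqrt2-C$ in the vector
$\sum_ke_k\otimes De_k\in\C^2\otimes\C^2$, for the observables $Z$,
$tZ+\sqrt{1-t^2}\,X$ and $B_j^\circ$. This value is non-negative by
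(\ref{Tsirelson}), and it is zero for $s=t=0$. So $g$ has no constant or linear
term. It is a real quadratic form in $s$ and $t$ plus terms of weight at least
$6$.

Next let $n_1=(1,0)$, $n_2=(0,1)$, $n_3=(2,1)$ and $n_4=(1,2)$, viewed as
columns. Then $\Psi^*E_{bb}\Psi$ is $n_bn_b^{\mathsf T}$ multiplied by $r_1^2$,
$r_2^2$, $x^2$ and $y^2$ respectively. In $1-K=\sum_b(1-Q_b)P_b$ the outcomes
$b=1,2$ contribute nothing, since $Zn_1=n_1$ and $Zn_2=-n_2$. For $b=3,4$ we
have $n_b^{\mathsf T}n_b=5$, $n_b^{\mathsf T}Xn_b=4$ and
$n_b^{\mathsf T}Zn_b=\pm3$. So (\ref{Expectation}) gives
\[
    \psi^*\varphi(1-K)\psi
    =-\tfrac{12}5\,t(x^2-y^2)+\tfrac{16}5\big(1-\sqrt{1-t^2}\big)s .
\]
The last term has weight at least $6$. Altogether there are real numbers
$\alpha,\kappa,\gamma$ with
\[
    f=\alpha s^2+t\Big(\big(\kappa-\tfrac{12}5\big)x^2
        +\big(\kappa+\tfrac{12}5\big)y^2\Big)+\gamma t^2
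        +\text{terms of weight greater than $4$}.
\]
By Proposition~\ref{InitialProp} with $n=1$, the element $f$ is not a sum of
squares.
\end{proof}

We now recall the hierarchy of \cite{NPA08,DLTW08}. For $k\ge1$ let
$\mathcal V_k\subseteq\C[G]$ be the span of the products of at most $k$ of the
elements $A_j$, $B_j$, $P_b$. Let $\mathcal E_k$ be the hermitian part of the
span of $\mathcal V_k^*\mathcal V_k$, and let $\Sigma_k\subseteq\mathcal E_k$
be the cone of sums of squares of elements of $\mathcal V_k$. The bound of
level $k$ is
\[
    \omega_k=\sup\{L(I)\;|\;L:\mathcal E_k\to\mathbb R\text{ linear},\
    L(1)=1,\ L\ge0\text{ on }\Sigma_k\}.
\]
The sequence $(\omega_k)$ decreases to the quantum value.

\begin{theorem}
\label{BellTheo}
The Bell expression (\ref{BellDef}) has quantum value $24\sqrt2+1$, attained on
two qubits, and $\omega_k>24\sqrt2+1$ for every $k$.
\end{theorem}
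\begin{proof}
The first assertion is Lemma~\ref{ValueLem}. Choose a basis of $\mathcal V_k$
which is orthonormal for $(b,b')\mapsto\delta(b^*b')$. Every
$\sigma\in\Sigma_k$ has a positive semidefinite Gram matrix in this basis, and
its trace is $\delta(\sigma)$. By compactness it follows that $\Sigma_k$ is
closed. By Proposition~\ref{BellNotSOSProp} there is therefore a linear
functional $L$ on $\mathcal E_k$ with $L\ge0$ on $\Sigma_k$ and
$L(\omega-I)<0$. After adding a small positive multiple of $\delta$ and
rescaling, we may assume $L(1)=1$. Then $\omega_k\ge L(I)>\omega$.
\end{proof}

\begin{remark}
Without the measurement with four outcomes, the group is
$(\Z_2*\Z_2)\times(\Z_2*\Z_2)$, which has \propS{} by
Corollary~\ref{ProductCor}. In that scenario the hierarchy is exact for every
Bell expression, at a level which may depend on the expression.
\end{remark}

\end{document}
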